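\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\begin{document}

\title{Scalar triplet on a domain wall:\\ existence, uniqueness and stability for all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar domain walls in the quartic model of a real scalar field coupled to an $O(3)$ triplet. A wall carrying a triplet condensate is known in closed form when the couplings obey an algebraic relation. We remove this restriction and find all linearly stable walls. Apart from one BPS line in the parameter space, a stable wall with a condensate exists if and only if $1-\mu^2/v^2<\gamma\mu^4/(\lambda v^4)<4\beta$. It is unique up to symmetries, it has the lowest tension, and its only zero modes are the translational one and two orientational ones. If both inequalities are reversed, there is again a unique wall of the same shape, and it has exactly one negative mode. In particular, the closed-form solution is stable if and only if $4\beta\ge1-\mu^2/v^2$.
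\end{abstract}

\section{Introduction}

A topological defect acquires non-Abelian moduli when a field charged under a global non-Abelian group condenses in its core. A simple realisation of this mechanism, modelled on Witten's superconducting string~\cite{witten}, was proposed in~\cite{shifman}. In its domain wall version a scalar triplet $\chi^i$ condenses on the kink of a real field $\varphi$ and breaks $O(3)$ to $O(2)$. We call such a wall \emph{dressed}, and the wall with $\chi^i\equiv0$ \emph{bare}.

A dressed wall was computed numerically for one set of parameters in~\cite{kur}. Gani, Lizunova and Radomskiy~\cite{glr1,glr2} gave a closed-form dressed wall on a hypersurface in the parameter space, and determined when the bare wall is unstable. They did not settle the stability of the dressed wall. The parameters of~\cite{kur} do not lie on this hypersurface~\cite{bkk}.

The static equations also occur in two-field models, where closed-form kinks of this kind go back to~\cite{mstb,raj}, and in the theory of coupled order parameters~\cite{hls}. The kinks and their stability are well understood for special couplings: in the integrable MSTB model~\cite{mstb,ito}, in the BNRT model with its continuous family of BPS walls~\cite{bnrt,sv}, and in further models with a superpotential~\cite{alonso}. The same equations describe dark-bright solitons at rest in binary condensates. Existence of moving dark-bright solitons was proved in~\cite{lopez} under smallness assumptions in the miscible case, which is $4\beta\lambda\ge\gamma$ in the notation of (\ref{eq:L}) below. We know of no earlier uniqueness theorem or exact stability criterion for dressed walls at general couplings.

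Here we treat all values of the couplings analytically. We prove that, except on the BPS line, a linearly stable dressed wall exists if and only if
\begin{equation}\label{eq:window}
1-\frac{\mu^2}{v^2}<\frac{\gamma\mu^4}{\lambda v^4}<4\beta .
\end{equation}
Each inequality has a known meaning~\cite{kur,glr2}: the first says that the bare wall is unstable, and the second that $\varphi=\pm v$ are the only true vacua. Besides their necessity and sufficiency, we show that the stable wall is unique and has no accidental zero modes. We also find a second region, with a unique unstable wall of the same shape. The solution of~\cite{glr1,glr2} passes through both regions. The difficult case is $4\beta\lambda<\gamma$, which includes the parameters of~\cite{kur}. There the potential is not convex in $(\varphi^2,\chi^i\chi^i)$, and we use the identity (\ref{eq:key}) in place of convexity.

\section{The model and the dressed wall}

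\subsection{The model}

The Lagrangian in $(3+1)$ dimensions is
\begin{equation}\label{eq:L}
{\cal L}=\frac12\partial_\nu\varphi\,\partial^\nu\varphi+\frac12\partial_\nu\chi^i\partial^\nu\chi^i-\lambda(\varphi^2-v^2)^2-\gamma\left[(\varphi^2-\mu^2)\chi^i\chi^i+\beta(\chi^i\chi^i)^2\right],
\end{equation}
with $i=1,2,3$, $\lambda,\gamma,\beta>0$ and $0<\mu^2<v^2$. We put $\varphi=vu$, $\chi^i=vw^i$, measure lengths in units of $(v\sqrt{2\gamma})^{-1}$, and define
\begin{equation}
k=\sqrt{\frac{\lambda}{\gamma}},\qquad m=\frac{\mu^2}{v^2},\qquad
a=\sqrt{1-m},\qquad b=\frac mk,\qquad c=2\sqrt\beta .
\end{equation}
Then $a^2+kb=1$, and (\ref{eq:window}) reads $a<b<c$. For static fields depending only on $z$, the tension in units of $\sqrt{2\gamma}\,v^3$ is
\begin{equation}\label{eq:E}
E=\int_{-\infty}^{\infty}\left[\tfrac12u'^2+\tfrac12(w^i)'(w^i)'+V\right]dz,
\end{equation}
where, with $w^2=w^iw^i$,
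\begin{align}
V&=\frac{k^2}{2}(1-u^2)^2+\frac12(u^2-m)w^2+\frac{c^2}{8}w^4\nonumber\\
&=\frac12\Big[k(1-u^2)-\frac b2w^2\Big]^2+\frac{a^2}{2}u^2w^2+\frac{c^2-b^2}{8}w^4 .\label{eq:V}
\end{align}
The points $u=\pm1$, $w^i=0$ are non-degenerate local minima of $V$. They are its only zeros if $b<c$, and they are false vacua if $b>c$.

A \emph{wall} is a solution of the static equations with $(u,w^i)\to(\pm1,0)$ as $z\to\pm\infty$. We identify walls related by a translation or an $O(3)$ rotation. Since the minima are non-degenerate, the fields and their derivatives approach their limits exponentially.

The three components $w^i$ solve the same linear second-order equation. Their Wronskians are constant and vanish at infinity, so $w^i=w(z)e^i$ with a constant unit vector $e^i$. Every wall therefore satisfies
\begin{equation}\label{eq:eom}
u''=Fu,\quad w''=Gw,\qquad F=2k^2(u^2-1)+w^2,\quad G=u^2-m+\frac{c^2}{2}w^2,
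\end{equation}
and
\begin{equation}\label{eq:int}
u'^2+w'^2=2V .
\end{equation}
Moreover, $|u|<1$. Indeed, a maximum of $|u|$ with $|u|\ge1$ requires $F\le0$, hence $|u|=1$ and $w=0$, and then (\ref{eq:int}) makes the solution constant.

We say that a wall is \emph{one-hump} if $u'>0$ and $w>0$ everywhere, and $w'$ has exactly one zero. In this section we find all one-hump walls. In section~\ref{sec:stab} we show that every stable dressed wall is of this kind.

\subsection{Symmetry and ordering}

Consider a solution of (\ref{eq:eom}), (\ref{eq:int}) on $z\ge0$ with $u(0)=0$, $u'>0$, $w>0$, which tends to $(1,0)$. Regard $w$ and $p=u'$ as functions of $u\in[0,1)$. Two such solutions obey
\begin{equation}\label{eq:orb}
\frac{d}{du}\left(p_1^2-p_2^2\right)=2u\left(w_1^2-w_2^2\right),\qquad
p_j^2\bigg[1+\Big(\frac{dw_j}{du}\Big)^2\bigg]=2V(u,w_j).
\end{equation}
Suppose that $w_2$ is non-increasing. The second relation gives

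\smallskip
\noindent(C1) \emph{If $w_1=w_2$ and $p_1>p_2$ at some $u$, then $d(w_1-w_2)/du>0$ there.}
\smallskip

\noindent Indeed, at that point $|dw_1/du|<|dw_2/du|=-dw_2/du$.

Now suppose that $p_1(u_0)\ge p_2(u_0)$ and that $w_1>w_2$ on an interval $(u_0,u_1)$, with $u_1$ as large as possible. By (\ref{eq:orb}), $p_1^2-p_2^2$ increases strictly on this interval. Both $p_j$ vanish as $u\to1$, so $u_1<1$. At $u_1$ we then have $w_1=w_2$, $p_1>p_2$ and $d(w_1-w_2)/du\le0$, contrary to (C1). Hence

\smallskip
\noindent(C2) \emph{There is no $u_0\in[0,1)$ such that $p_1(u_0)\ge p_2(u_0)$ and $w_1>w_2$ immediately to the right of $u_0$.}
\smallskip

Take a one-hump wall, centred so that $u(0)=0$. The reflection $(u(z),w(z))\to(-u(-z),w(-z))$ maps walls to walls, so if $w'(0)\ne0$ we may assume $w'(0)>0$. The wall (solution 1) and its reflection (solution 2), restricted to $z\ge0$, then violate (C2). Thus $w'(0)=0$, and by uniqueness for the Cauchy problem \emph{$u$ is odd and $w$ is even}. The wall is determined by its amplitude $A$:
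\begin{equation}\label{eq:data}
u(0)=0,\quad w(0)=A,\quad w'(0)=0,\quad u'(0)=\sqrt{2V(0,A)}=\sqrt{k^2-mA^2+\tfrac14c^2A^4}.
\end{equation}
If $w''(0)=0$, then $w'''(0)=0$ and $w''''(0)=2u'(0)^2A>0$, which is impossible at a maximum. Therefore
\begin{equation}\label{eq:amp}
w''(0)<0,\qquad\mbox{that is,}\qquad c^2A^2<2m .
\end{equation}
In this range $V(0,A)$ decreases strictly with $A$.

Suppose that there are two one-hump walls, with $A_1<A_2$. Then
\begin{equation}\label{eq:order}
w_1(u)<w_2(u),\qquad p_1(u)>p_2(u)\qquad\mbox{for all } 0\le u<1 .
\end{equation}
Both inequalities hold at $u=0$. Consider the first $u$ at which one of them becomes an equality. If both do, the walls have the same Cauchy data by (\ref{eq:int}), and they coincide. If only the first does, (C1) contradicts (C2). If only the second does, (C2) is violated with the indices exchanged. This proves (\ref{eq:order}).

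\subsection{A constraint on the parameters}

We use the expressions that vanish on the BPS walls of~\cite{bnrt,sv},
\begin{equation}
P=u'-k(1-u^2)+\frac b2w^2,\qquad Q=w'+buw .
\end{equation}
For arbitrary couplings, (\ref{eq:eom}) gives
\begin{equation}\label{eq:PQ}
\begin{aligned}
P'&=2kuP+bwQ+(a^2-b^2)uw^2,\\
Q'&=bwP+buQ+(a^2-b^2)u^2w+\tfrac12(c^2-b^2)w^3 .
\end{aligned}
\end{equation}
On a one-hump wall, $Q(0)=0$ and $u'(0)^2=(k-\frac b2A^2)^2+\frac14(c^2-b^2)A^4$. For $z>0$ the coefficients of $P$ and $Q$ in (\ref{eq:PQ}) are positive.

Let $b\le\min(a,c)$. Then $P(0)\ge0$ and the inhomogeneous terms in (\ref{eq:PQ}) are non-negative. Picard iteration shows that $P$ and $Q$ are non-negative, and hence non-decreasing, on $z\ge0$.

Let $b\ge\max(a,c)$. For $0\le w\le A$ we have $(k-\frac b2w^2)^2\ge2V(0,w)\ge2V(0,A)>0$, so $k-\frac b2A^2>0$ and $P(0)\le0$. In the same way, $P$ and $Q$ are non-positive and non-increasing.

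Since $P,Q\to0$ at infinity, in both cases $P\equiv Q\equiv0$, and (\ref{eq:PQ}) forces $a=b=c$. Thus \emph{a one-hump wall can exist only if $b$ lies strictly between $a$ and $c$, or $a=b=c$.}

The line $a=b=c$ is the BNRT model. On it, the walls with $P=Q=0$ form the known one-parameter family~\cite{sv,alonso}. They saturate the Bogomolny bound $E\ge4k/3$, and so they are linearly stable.

\subsection{Existence}

Let $b$ lie strictly between $a$ and $c$. We use the shooting method. First note that
\begin{equation}\label{eq:star}
w>0,\quad F\le0,\quad G\ge0\qquad\Longrightarrow\qquad V>0 .
\end{equation}
For $b<c$ this follows from (\ref{eq:V}). For $b>c$ we have $kc<m<1$, and
\[
V=\frac{k^2}{2}(1-u^2)^2+\frac12Gw^2-\frac{c^2}{8}w^4\ge\frac{1-k^2c^2}{8k^2}\,w^4>0 .
\]

If $b<c$, put $A_*=\sqrt{2m}/c$. If $b>c$, let $A_*$ be the smallest positive zero of $V(0,A)$. It is less than $\sqrt{2m}/c$, because $2V(0,\sqrt{2m}/c)=k^2(1-b^2/c^2)<0$. For $0<A<A_*$ the solution with the data (\ref{eq:data}) obeys (\ref{eq:int}), and for small $z>0$ it satisfies
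\begin{equation}\label{eq:box}
w>0,\qquad u'>0,\qquad u<1,\qquad w'<0 .
\end{equation}
Suppose that (\ref{eq:box}) first fails at $z_1>0$. We say that $A$ is of type I if $w=0$ or $u'=0$ at $z_1$, and of type II if $u=1$ or $w'=0$ at $z_1$.

\emph{The types exclude each other.} If $w=w'=0$, then $w\equiv0$. If $w=0$ and $u=1$, the solution is constant by (\ref{eq:int}). If $w>0$, $u=1$ and $u'=0$, then $u''=w^2>0$, which is impossible at the first zero of $u'$. If $w>0$ and $u'=w'=0$, then $V=0$ and $F\le0\le G$, contrary to (\ref{eq:star}).

\emph{Each type is an open set.} Consider type I. If $w(z_1)=0$, then $w'(z_1)<0$. Otherwise $u'(z_1)=0$ and $u''(z_1)<0$, since $u''(z_1)=0$ would give $u'''(z_1)=2uww'<0$ and $u'<0$ just before $z_1$. So $w$ or $u'$ changes sign at $z_1$, while $u<1$ and $w'<0$ hold up to and slightly beyond $z_1$. This persists under a small change of $A$; near $z=0$ we use $w''(0)<0$. For type II, either $u(z_1)=1$ and $u'(z_1)>0$, or $w'(z_1)=0$ and $w''(z_1)>0$, since $w''(z_1)=0$ would give $w'''(z_1)=2uu'w>0$. The same reasoning applies.

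\emph{Small $A$.} As $A\to0$, the pair $(u,w/A)$ converges with its derivatives, on bounded intervals, to $(\tanh kz,\psi)$, where
\[
\psi''=(\tanh^2kz-m)\psi,\qquad\psi(0)=1,\quad\psi'(0)=0 .
\]
The function $q=\psi'+b\psi\tanh kz$ obeys
\[
q'=bq\tanh kz+(a^2-b^2)\psi\tanh^2kz,\qquad q(0)=0 .
\]
If $a<b$, then $q$ is negative and decreasing while $\psi>0$, and $\psi'\le q$. So $\psi$ crosses zero, with $\psi'<0$ all the way, and small $A$ are of type I. If $a>b$, then $q$ is positive and increasing while $\psi>0$. A first zero of $\psi$ would have $\psi'=q>0$, so there is none, and $q\to\infty$. If $\psi'\le0$ everywhere, we would have $q\le b$. Hence $\psi'>0$ somewhere, and small $A$ are of type II.

\emph{$A$ close to $A_*$.} If $b<c$, the solution with $A=A_*$ has $u'(0)>0$, $w''(0)=0$ and $w''''(0)>0$. So $w'>0$ at small $z>0$, and nearby $A$ are of type II. If $b>c$, the solution with $A=A_*$ has $u\equiv0$, $w''(0)<0$ and $w'=-\sqrt{2V(0,w)}$, so $w$ decreases through zero. Nearby $A$ are then of type I.

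Thus both types occur, whether $a<b<c$ or $c<b<a$. The interval $(0,A_*)$ is connected, so some $A$ is of neither type. For this $A$, (\ref{eq:box}) holds for all $z>0$. The solution tends monotonically to a critical point of $V$ with $V=0$ and $u>0$. By (\ref{eq:star}) this point has $w=0$, so it is $(1,0)$. Reflection extends the solution to a one-hump wall.

\subsection{Uniqueness}\label{sec:uniq}

We keep $b$ strictly between $a$ and $c$, and distinguish two cases.

\emph{The convex case $kc\ge1$.} Here $c>b$, and the argument of Brezis and Oswald~\cite{bo} applies. For two one-hump walls, taken at the same $z>0$, put
\[
X=u_1^2-u_2^2,\quad Y=w_1^2-w_2^2,\quad r=\frac{u_1'}{u_1}-\frac{u_2'}{u_2},\quad s=\frac{w_1'}{w_1}-\frac{w_2'}{w_2}.
\]
From (\ref{eq:eom}),
\[
(rX+sY)'=(u_1^2+u_2^2)r^2+(w_1^2+w_2^2)s^2+\Big(2k^2X^2+2XY+\frac{c^2}{2}Y^2\Big).
\]
All three terms are non-negative, and $rX+sY$ vanishes as $z\to0$ and as $z\to\infty$. So they all vanish identically. From $r=0$ and the limits at infinity we get $u_1=u_2$, and then $Y=0$.

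\emph{The non-convex case $kc<1$.} For a one-hump wall on $z\ge0$ define
\begin{equation}
\sigma=-\frac{w'}{w},\qquad M=m-u^2+\sigma^2,\qquad\Lambda=kc(1-u^2),\qquad\Delta=\Lambda^2-M^2 .
\end{equation}
We have $\sigma(0)=0$, $\sigma'(0)>0$, and $\sigma>0$ for $z>0$. Also $\sigma\to a$ at infinity, because $w$ is a decaying solution of $w''=Gw$ and $G\to a^2$ exponentially. The equation for $w$ and the first integral (\ref{eq:int}) take the form
\begin{equation}\label{eq:ric}
\sigma'=M-\frac{c^2}{2}w^2,\qquad u'^2=k^2(1-u^2)^2-Mw^2+\frac{c^2}{4}w^4 .
\end{equation}
Eliminating $w$, we obtain the identity
\begin{equation}\label{eq:key}
c^2u'^2-\sigma'^2=\Delta ,
\end{equation}
whose right-hand side depends only on $u$ and $\sigma$.

We now determine the signs of $M$ and $\Delta$. We have $M(0)=m$, and $M'=2\sigma\sigma'-2uu'<2\sigma M$ for $z>0$. If $M$ reached zero, it would be negative and decreasing from then on, whereas $M\to0$. Hence $M>0$, and $\Delta$ has the sign of
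\begin{equation}
\Theta=\Lambda-M=k(c-b)(1-u^2)+a^2u^2-\sigma^2 .
\end{equation}
This function satisfies
\begin{equation}\label{eq:theta}
\Theta(0)=k(c-b),\qquad\Theta(\infty)=0,\qquad\Theta'=2(1-kc)uu'-2\sigma\sigma' .
\end{equation}
Note also that $1-kc-ac=a(a-c)+k(b-c)$.

Let $a<b<c$, so that $0<1-kc<ac$. At a point $z>0$ with $\Theta\le0$ we have $\sigma>au$, and $|\sigma'|\ge cu'$ by (\ref{eq:key}). Then $|\sigma\sigma'|>(1-kc)uu'>0$, and $\Theta'\ne0$. So $\Theta$ has no non-positive minimum, and its boundary values imply $\Theta>0$.

Let $c<b<a$, so that $1-kc>ac$. At a point $z>0$ with $\Theta\ge0$ we have $\sigma<au$ and $|\sigma'|\le cu'$. Then $|\sigma\sigma'|<(1-kc)uu'$, and again $\Theta'\ne0$. So $\Theta$ has no non-negative maximum, and $\Theta<0$.

In both cases,
\begin{equation}\label{eq:sign}
M>0\quad\mbox{and}\quad(c-b)\Delta>0\qquad\mbox{for all }z\ge0 .
\end{equation}

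Suppose that there are two one-hump walls, with $A_1<A_2$, and compare them at the same $u$. By (\ref{eq:key}), the slopes $R_j=d\sigma_j/du$ obey
\begin{equation}\label{eq:R}
R_j^2=c^2-\frac{\Delta_j}{p_j^2},\qquad R_j(0)>0,
\end{equation}
and $p_1>p_2$ by (\ref{eq:order}).

Let $a<b<c$. Wherever $\sigma_1\ge\sigma_2$, (\ref{eq:sign}) gives $0<\Delta_1\le\Delta_2$, and so $R_1^2>R_2^2$. Thus $R_1-R_2$ is positive at $u=0$ and cannot vanish while $\sigma_1\ge\sigma_2$. Therefore $\sigma_1-\sigma_2$ increases strictly from zero on all of $[0,1)$. This is impossible, since both $\sigma_j$ tend to $a$.

Let $c<b<a$. Wherever $\sigma_2\ge\sigma_1$ we have $\Delta_2\le\Delta_1<0$, and so $R_2^2>R_1^2$. The same contradiction follows with the indices exchanged.

\subsection{The solution and its properties}

We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{If $a<b<c$ or $c<b<a$, there is exactly one one-hump wall. If $a=b=c$, every one-hump wall belongs to the BPS family $P=Q=0$. For all other parameters there is no one-hump wall.}
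\medskip

We list some properties of this wall.

\begin{itemize}
\item The field $\varphi$ is odd and $\chi$ is even about the centre. By (\ref{eq:amp}), $\chi^i\chi^i<\mu^2/(2\beta)$ everywhere.

\item In our units the solution of~\cite{glr1,glr2} is
\begin{equation}\label{eq:exact}
u=\tanh az,\qquad w=\frac{\sqrt{2(k^2-a^2)}}{\cosh az},
\end{equation}
and it requires $k>a$ and $c^2(k^2-a^2)=1-2a^2$. Since $kb=1-a^2$, this relation is equivalent to
\begin{equation}\label{eq:mean}
b^2=\frac{a^2}{k^2}\,a^2+\Big(1-\frac{a^2}{k^2}\Big)c^2 .
\end{equation}
So the closed form applies when $b^2$ is one particular weighted mean of $a^2$ and $c^2$. The wall itself exists whenever $b^2$ lies strictly between them.

\item The values $\lambda=1/12$, $\gamma=2/3$, $\beta=0.2$, $\mu/v=0.55$ used in~\cite{kur} give $a^2=0.6975$, $b^2=0.73205$, $c^2=0.8$ and $k^2c^2=0.1$. They lie in the non-convex part of the region $a<b<c$.
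\end{itemize}

\section{Linear stability of the walls}\label{sec:stab}

Let $\xi$ be the perturbation of $u$, and $\eta$ the perturbation of $w^i$ along $e^i$. The fluctuation operator splits into a block $H_\parallel$ acting on $(\xi,\eta)$ and two copies of a block $H_\perp$ acting on the other components of the triplet:
\begin{equation}
H_\parallel=-\frac{d^2}{dz^2}+\begin{pmatrix}F+4k^2u^2&2uw\\2uw&G+c^2w^2\end{pmatrix},\qquad H_\perp=-\frac{d^2}{dz^2}+G .
\end{equation}
Momentum along the wall only increases the squared frequency. A wall is therefore \emph{linearly stable} when both operators are non-negative. The essential spectrum starts at $\min(4k^2,a^2)>0$. The symmetries give $H_\parallel(u',w')=0$ and $H_\perp w=0$.

For the bare wall $u=\tanh kz$, the $\xi$ block has the nodeless zero mode $u'$ and is non-negative. All three components of the triplet are governed by
\[
H_\perp=\Big(-\frac{d}{dz}+bu\Big)\Big(\frac{d}{dz}+bu\Big)+(a^2-b^2)u^2 .
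\]
The first term is non-negative and annihilates $(\cosh kz)^{-b/k}$. So the bare wall is stable exactly when $b\le a$, as found in~\cite{glr2}.

For dressed walls we need the quadratic form $K[\xi,\eta]=\int{\cal K}\,dz$ of $H_\parallel$, where
\[
{\cal K}=\xi'^2+\eta'^2+(F+4k^2u^2)\xi^2+4uw\xi\eta+(G+c^2w^2)\eta^2 .
\]
We factor out the translational mode, as is done for monotone walls in~\cite{abcp}. If $\xi=fu'$ and $\eta=gw'$, then $H_\parallel(u',w')=0$ gives
\begin{equation}\label{eq:form}
{\cal K}=u'^2f'^2+w'^2g'^2-S(f-g)^2+\left(u'u''f^2+w'w''g^2\right)',\qquad S=2uu'ww' .
\end{equation}

\subsection{A stable dressed wall is one-hump}

Take any stable wall with $w\not\equiv0$. The zero mode $w$ must be the ground state of $H_\perp$, so it has no nodes, and we may take $w>0$.

Let $Z$ be the set of zeros of $u$. These zeros are simple, and their number $n$ is finite and odd. Let $C$ be the set of zeros of $u'w'$, which is discrete by analyticity. The functions $u'$ and $w'$ have no common zero, since the solution would be even about such a point.

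Let $I$ be a maximal interval on which $S>0$. Its finite endpoints lie in $Z\cup C$. Suppose that they all lie in $C$. Choose piecewise constant $f$ and $g$ with $f-g=1$ on $I$ and $f=g$ outside $I$. At an endpoint let only $f$ jump if $u'=0$ there, and only $g$ if $w'=0$ there. Then $\xi$, $\eta$ and the last bracket in (\ref{eq:form}) are continuous and decay at infinity. Hence $K=-\int_IS\,dz<0$, contrary to stability. So every such $I$ has an endpoint in $Z\setminus C$.

Every point $z_0\in C\setminus Z$ is an endpoint of such an interval. If $z_0$ is a simple zero of $u'w'$, then $S$ changes sign there. If $u'=u''=0$ at $z_0$, then $u'''=2uww'\ne0$, and $S\simeq2(uww')^2(z-z_0)^2$ is positive on both sides. The case $w'=w''=0$ is the same, with $w'''=2uu'w$.

Assign to $z_0$ the other endpoint of one such interval. It lies in $Z\setminus C$. At a point of $Z\setminus C$ the function $S$ changes sign, so this point is an endpoint of only one such interval. The assignment is therefore injective, and $C$ has at most $n$ points.

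On the other hand, $u'$ vanishes between any two consecutive zeros of $u$, and $w'$ vanishes at the maximum of $w$. This already accounts for $n$ points of $C$. So $w'$ has exactly one zero, and $u'$ has only these $n-1$ zeros.

Suppose that $n\ge3$. Then $u'$ has at least two zeros, and after a reflection we may assume that the maximum of $w$ lies to the left of the last one, $z_1$. On $(z_1,\infty)$ the field $w$ decreases, while $u$ increases from a value $-u_1\in(-1,0)$ to $1$. Using $u$ as the variable on this interval, we find
\[
u'^2\big|_{u=u_1}=\int_{-u_1}^{u_1}2uF\,du=\int_0^{u_1}2u\left[w^2(u)-w^2(-u)\right]du<0,
\]
which is absurd. Hence $n=1$ and $u'>0$, and the wall is one-hump.

\subsection{The spectrum of the one-hump wall}

Let $b$ lie strictly between $a$ and $c$. Since $w>0$, the operator $H_\perp$ is non-negative, and its kernel is spanned by $w$.

For a one-hump wall, $S<0$ at all $z\ne0$. If $\xi$ and $\eta$ are smooth and compactly supported and $\eta(0)=0$, then $f$ and $g$ are smooth, because $w''(0)\ne0$. By (\ref{eq:form}) and density in the Sobolev space $H^1$,
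\begin{equation}\label{eq:codim}
K[\xi,\eta]\ge0\qquad\mbox{whenever }\eta(0)=0 .
\end{equation}
Only one more direction has to be examined.

The solutions of $H_\parallel(\xi,\eta)=0$ that decay as $z\to+\infty$ form a two-dimensional space, since the matrix in $H_\parallel$ tends exponentially to a positive definite one. Take such a solution which is not proportional to $(u',w')$. On $z>0$ put $f=\xi/u'$, $g=\eta/w'$ and $\tau=f-g$. The equations become $(u'^2f')'=-S\tau$ and $(w'^2g')'=S\tau$. Both $u'^2f'=u'\xi'-u''\xi$ and $w'^2g'=w'\eta'-w''\eta$ vanish at infinity, so their sum is zero. Thus
\begin{equation}\label{eq:h}
h=-u'^2f'=w'^2g'\qquad\mbox{obeys}\qquad h'=S\tau,\qquad\tau'=-\Big(\frac1{u'^2}+\frac1{w'^2}\Big)h .
\end{equation}
The pair $(h,\tau)$ is a non-zero solution of this linear system, so $(h\tau)'<0$. If $h\tau\le0$ somewhere, then $(h^2)'=2Sh\tau>0$ from there on, contrary to $h\to0$. Hence $h\tau>0$ and $h^2$ decreases strictly, so $h$ has no zeros on $[0,\infty)$. In particular $h(0)=-w''(0)\eta(0)\ne0$. We conclude that \emph{a decaying solution with $\eta(0)=0$ is proportional to $(u',w')$.}

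Adding a multiple of $(u',w')$ and rescaling, we obtain a decaying solution $\Psi=(\xi_0,\eta_0)$ with
\[
\xi_0(0)=0,\qquad\eta_0(0)=1,\qquad h>0\ \mbox{ on }[0,\infty).
\]
Put $D=-\eta_0'(0+)$, and extend $\Psi$ to $z<0$ with $\xi_0$ odd and $\eta_0$ even. Then $H_\parallel\Psi=(0,2D\delta(z))$. Any perturbation can be written as $(\xi,\eta)=\eta(0)\Psi+\Phi$, where the second component of $\Phi$ vanishes at $z=0$. By (\ref{eq:codim}),
\begin{equation}\label{eq:split}
K[\xi,\eta]=2D\,\eta(0)^2+K[\Phi],\qquad K[\Phi]\ge0 .
\end{equation}
So $H_\parallel$ is non-negative if $D>0$, and has exactly one negative eigenvalue if $D<0$. Pairing a zero mode with $\Psi$ gives $D\eta(0)=0$. If $D\ne0$, the kernel is therefore spanned by $(u',w')$. It remains to find the sign of $D$.

\emph{The convex case $kc\ge1$.} Integration by parts with (\ref{eq:eom}) gives
\[
D=\tfrac12K[\Psi]=\int_0^\infty\left\{u^2\big[(\xi_0/u)'\big]^2+w^2\big[(\eta_0/w)'\big]^2+\left(4k^2u^2\xi_0^2+4uw\xi_0\eta_0+c^2w^2\eta_0^2\right)\right\}dz .
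\]
The boundary term $\xi_0^2u'/u+\eta_0^2w'/w$ vanishes at both ends. The three terms of the integrand are non-negative. If they all vanished, the decaying function $\xi_0/u$ would be constant, so $\xi_0\equiv0$ and then $\eta_0\equiv0$. Hence $D>0$.

\emph{The non-convex case $kc<1$.} We linearise the argument of section~\ref{sec:uniq}. With $f$, $h$ and $\tau$ belonging to $\Psi$, the variation of $\sigma$ at fixed $u$ is
\begin{equation}\label{eq:rho}
\rho=-\Big(\frac{\eta_0}{w}\Big)'-\frac{\sigma'}{u'}\,\xi_0=\frac{h}{\sigma w^2}-\sigma'\tau .
\end{equation}
The first form shows that $\rho$ is smooth on $[0,\infty)$, with $\rho(0)=D/A$. We differentiate the second form using (\ref{eq:h}), $S=-2uu'\sigma w^2$ and $\sigma''=2\sigma M-2uu'$. The result is
\[
\rho'=-2\sigma M\tau+\Big(\frac2{w^2}+\frac{\sigma'}{u'^2}\Big)h .
\]
Together with (\ref{eq:ric}) and (\ref{eq:key}), this gives
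\begin{equation}\label{eq:lin}
\sigma'\rho'=2\sigma M\rho-\frac{h}{u'^2}\,\Delta ,
\end{equation}
which holds at $z=0$ too, by continuity.

Next, $\rho\to0$ along a sequence $z_j\to\infty$. Indeed, $(w\eta_0'-w'\eta_0)'=w^2(2u\xi_0+c^2w\eta_0)$ and $(w^2)'=-2\sigma w^2$, so $(\eta_0/w)'\to0$ by l'H\^opital's rule. Since $\xi_0\to0$, it suffices to bound $\sigma'/u'$ along a sequence. If $b<c$, then $|\sigma'/u'|<c$ by (\ref{eq:key}) and (\ref{eq:sign}). If $b>c$, the same relations show that $\sigma'$ never vanishes, so $\sigma'>0$. As $M$ is positive and tends to zero, $M'=2\sigma\sigma'-2uu'$ is negative along some sequence $z_j\to\infty$. On it, $0<\sigma'/u'<u/\sigma\to1/a$.

Now put $\tilde\rho=(c-b)\rho$ and suppose that $\tilde\rho(0)\le0$. By (\ref{eq:sign}) and (\ref{eq:lin}), $\sigma'\tilde\rho'<0$ wherever $\tilde\rho\le0$. Since $\sigma'(0)>0$, the derivative $\tilde\rho'$ is negative at $z=0$, and it cannot vanish while $\tilde\rho\le0$. So $\tilde\rho$ decreases strictly on the whole half-line, contrary to $\rho(z_j)\to0$. Hence $\tilde\rho(0)>0$.

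In both the convex and the non-convex case we have obtained
\begin{equation}\label{eq:D}
\operatorname{sign}D=\operatorname{sign}(c-b).
\end{equation}

\subsection{The stable walls}

To compare tensions we use a known existence result~\cite{heteroclinic}. Let $V$ be a smooth non-negative function on $\mathbb R^N$ that tends to infinity at infinity and vanishes at exactly two points, both non-degenerate minima. Then the infimum of the tension over all locally $H^1$ configurations joining these points is attained. By (\ref{eq:V}), this applies to (\ref{eq:E}) when $b<c$. Any minimiser is a linearly stable wall. For $a<b<c$ the bare wall is unstable, so the minimiser is the wall of Theorem~1.

Collecting the results of this section, we arrive at the complete list of stable walls.

\medskip
\noindent\textbf{Theorem 2.} \emph{Up to translations and $O(3)$ rotations, the linearly stable walls of the model (\ref{eq:L}) are as follows.}
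\begin{center}
\begin{tabular}{ll}
\hline
Parameters & Linearly stable walls\\
\hline
$a<b<c$ & the one-hump wall only\\
$b\le a$, except $a=b=c$ & the bare wall only\\
$a=b=c$ & the BPS family, which includes the bare wall\\
$b>a$ and $b\ge c$ & none\\
\hline
\end{tabular}
\end{center}
\emph{For $a<b<c$ the one-hump wall is the unique minimiser of the tension. For $c<b<a$ it has exactly one negative mode. In both regions it has exactly three zero modes, one translational and two orientational, and zero is an isolated point of the spectrum.}
\medskip

In particular, at the parameters of~\cite{kur} there is exactly one stable wall, and it is dressed.

For the closed-form solution (\ref{eq:exact}), relation (\ref{eq:mean}) shows that $a<b<c$, $a=b=c$ or $c<b<a$ according as $c>a$, $c=a$ or $c<a$. So this solution is linearly stable if and only if
\begin{equation}
4\beta\ge1-\frac{\mu^2}{v^2}.
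\end{equation}
The unstable case does occur. For example, $\mu^2/v^2=3/4$, $\beta=1/32$ and $\lambda/\gamma=17/4$ satisfy (\ref{eq:mean}), with $c^2=1/8<b^2=9/68<a^2=1/4$.

\section{Conclusion}

We have found all linearly stable planar walls of the model (\ref{eq:L}) for all values of its couplings. The dressed wall needs no tuning of the parameters: it exists, is unique among stable walls, and minimises the tension throughout the open region (\ref{eq:window}). Its three moduli are separated by a gap from all other excitations, as the low-energy description of~\cite{kur} requires. Off the BPS line, a stable dressed wall never coexists with a stable bare wall, and none exists between false vacua.

The closed-form solution of~\cite{glr1,glr2} is a section of the family in Theorem~1, and it loses stability where it crosses the BPS line. We have not obtained a closed form for the general profile. We have also not enumerated the dressed walls that are not one-hump, but we have shown that they are all unstable.

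\end{document}
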